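\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\def\PP{\mathsf{P}}
\def\EE{\mathsf{E}}
\def\QQ{\mathsf{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\one{\mathbf{1}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The maximum maximum with arbitrarily many marginals]{The maximum maximum of a martingale with arbitrarily many given marginals}
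\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the stochastically largest law of the running maximum of a martingale whose marginals are prescribed at $n$ dates, assuming only convex order. The answer was known for $n\le 2$, and for general $n$ under an extra condition without which the known formula fails. The sharp bound is the slope of an iterated convex hull. A single Skorokhod embedding attains it at all levels and all dates, even for a continuum of dates. This embedding is a curtain transport in which paths are served in decreasing order of their maximum. For finitely many dates we give its barriers and the matching superhedges. The method also yields an Az\'ema--Yor embedding for every transient Feller process.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large the running maximum of a martingale can be when its one-dimensional laws are known at several dates. For one date the answer is the Hardy--Littlewood transform. With more dates, the paths that have already reached a given level compete with those that have not for the movement that the later marginals allow. We resolve this competition, for all levels at once, by means of curtain transports.

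\smallskip
\noindent{\bf General notation.} We write $\nu[f]$ for $\int f\,d\nu$. The \emph{call function} of a finite measure $\nu$ on $\RR$ with finite first moment is $C_\nu(k):=\nu[(\cdot-k)^+]$; thus $C_\nu''=\nu$. The greatest convex minorant of $f$ is $\conv f$. A function is \emph{convex on} an open set if it is convex on each component. For a Brownian motion $B$, $L^k_u$ is its jointly continuous local time, normalised so that $|B-k|-L^k$ is a martingale. For an open set $O$, $T_O:=\inf\{u\ge0:B_u\notin O\}$.

\subsection{Motivation: one-touch and lookback options}

Let the martingale $X$ be the forward price of an asset. Call prices at the maturities $t_1<\dots<t_n$ determine the laws $\mu_i$ of $X_{t_i}$. The highest price of a one-touch option that is consistent with these data is the supremum of $\PP(\sup_{u\le t_n}X_u\ge m)$ over all martingales with these marginals. If one martingale is extremal for every $m$, then it also gives the highest price of every nondecreasing lookback payoff; see Hobson \cite{hobson-lookback}.

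For $n=1$ and constant $X_0$ the problem was solved by Blackwell and Dubins \cite{blackwell}, Dubins and Gilat \cite{dubins}, and Az\'ema and Yor \cite{azema}. Hobson \cite{hobson-max} allowed a random $X_0$. Brown, Hobson and Rogers \cite{bhr} solved the case $n=2$. For general $n$, $X_0=0$ and $m>0$, Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi \cite{host} proved the upper bound
\begin{equation}\label{eq:host}
\inf_{\zeta_1\le\dots\le\zeta_n<m}\left\{\frac{C_{\mu_1}(\zeta_1)}{m-\zeta_1}+\sum_{i=2}^n\frac{C_{\mu_i}(\zeta_i)-C_{\mu_{i-1}}(\zeta_i)}{m-\zeta_i}\right\}.
\end{equation}
Ob\l\'oj and Spoida \cite{os} showed that an iterated Az\'ema--Yor embedding attains \eqref{eq:host} under a technical assumption on the marginals. They showed by an example that the assumption cannot be dropped, and discussed how to go beyond it when $n=3$. To our knowledge the sharp bound for general $n$ and general marginals has remained open.

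\subsection{A family of multi-marginal embedding problems}\label{sub:problem}

Let $\TT\subset[0,\infty)$ be any set of dates with $0\in\TT$. Let $(\mu_t)_{t\in\TT}$ be probabilities on $\RR$ of finite mean, nondecreasing in convex order, and put $C_t:=C_{\mu_t}$. For $s\le t$ the function $C_t-C_s$ is continuous, nonnegative, and vanishes at $\pm\infty$.

An \emph{embedding} consists of a Brownian motion $B$ with $B_0\sim\mu_0$, relative to some right-continuous filtration, and of a.s.\ finite stopping times $(\tau_t)_{t\in\TT}$, nondecreasing in $t$, such that $\tau_0=0$, $B_{\tau_t}\sim\mu_t$, and each $B_{\cdot\wedge\tau_t}$ is uniformly integrable. Fix a continuous $h:\RR\to\RR$ that is unbounded above, and set $S_u:=\max_{v\le u}h(B_v)$. We study the problems
\begin{equation}\label{eq:problem}
H_t(m):=\sup\{\PP(S_{\tau_t}\ge m):\ (B,\tau)\text{ an embedding}\},\qquad t\in\TT,\ m\in\RR.
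\end{equation}
The question above is the case of finite $\TT$ and $h=\id$; see Corollary~\ref{cor:martingales}.

With a single target law, general $h$ was treated by Jacka \cite{jacka} (for $h=|\cdot|$) and by Cox and Hobson \cite{cox-hobson}. For $h=\id$ and a continuum of dates, the construction of Madan and Yor \cite{madan} solves \eqref{eq:problem} when the Az\'ema--Yor stopping times happen to be ordered. K\"allblad, Tan and Touzi \cite{ktt} proved an abstract duality and, under technical conditions, passed to the limit in \eqref{eq:host}. For finitely many dates, Beiglb\"ock, Cox and Huesmann \cite{bch} proved without the assumption of \cite{os} that the expected maxima are maximised by successive hitting times of barriers for $(B,S)$, and that an embedding of this type is unique. Their variational argument does not identify the barriers or the optimal value.

\subsection{Overview of results}

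We solve \eqref{eq:problem} with no further assumption, and we show that one embedding is optimal for all $t$ and $m$ (Theorem~\ref{thm:main}). For $h=\id$ and $\TT=\{0,\dots,n\}$ the answer reads
\begin{equation}\label{eq:answer}
\begin{gathered}
A^m_0=C_0,\qquad A^m_i=\conv\big(A^m_{i-1}+(C_i-C_{i-1})\one_{(-\infty,m)}\big),\\
H_i(m)=-(A^m_i)'(m-).
\end{gathered}
\end{equation}
The contact sets of these hulls form the optimal barriers (Theorem~\ref{thm:barrier}). Their chords give superhedges whose cost approaches $H_n(m)$ (Theorem~\ref{thm:duality}). These hedges may need several strikes per date, which is why \eqref{eq:host} is not sharp in general. Finally, a simultaneously optimal embedding exists for every transient Feller process (Theorem~\ref{thm:feller}). We do not know of such a result in the literature even for one target law and Brownian motion in $\RR^3$.

The guiding idea is taken from Cox and Vidmar \cite{cv}. They build martingale transports by serving the parts of the source one after another, each part taking the most concentrated portion of what is left of the target. The order of service need not be the order of the real line, as it is for the left-curtain coupling of \cite{bj}; it is chosen to suit the objective. The resulting \emph{curtain transports} are among the shadow couplings of \cite{shadow}. Here we rank paths by their running maximum. A path that has reached $m$ gains nothing more at that level, so it is served first and moves as little as possible. The new difficulty is that the transport itself changes the ranking. One must therefore prove that the prescriptions for different levels remain compatible, and this is Theorem~\ref{thm:nesting}.

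Other ingredients also have precedents. The description of a shadow by a convex hull is due to Beiglb\"ock, Hobson and Norgilas \cite{bhn}. Shadows through several marginals, with a ranking fixed at the start, appear in \cite{nst,bhj}. Iterated obstacle problems of a similar shape describe the multi-marginal Root embedding \cite{cot}. The possible joint laws of $(B,S)$ at one stopping time were characterised by Rogers \cite{rogers}. To pass from laws to stopping times we use Rost's theorem \cite{rost}.

\subsection{Structure of the paper}

Section~\ref{sec:curtains} attaches a family of convex functions to each open set and compares these families. Section~\ref{sec:main} applies this to \eqref{eq:problem}. Subsection~\ref{sub:tools} states the results we quote, Subsection~\ref{sub:general} proves the main theorem, and Subsection~\ref{sub:finite} identifies the stopping rule. Duality is in Subsection~\ref{sub:duality}, and Feller processes are in Subsection~\ref{sub:feller}.

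\section{Curtains over open sets}\label{sec:curtains}

Throughout this section $O\subset\RR$ is open. Let $B_0\sim\mu_0$, and let $\sigma$ be a finite stopping time with $B_{\cdot\wedge\sigma}$ uniformly integrable. Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
\EE[(B_\sigma-k)^+]=C_0(k)+\tfrac12\EE[L^k_\sigma],\qquad k\in\RR.
\end{equation}
Thus between the dates $s$ and $t$ every embedding spends the same expected local time, namely $2(C_t-C_s)$. Serving first the paths that have left $O$ means leaving as much of this local time as possible to those that have not. The next definition expresses this in terms of the call functions of the process stopped at $T_O$.

\begin{definition}\label{def:admissible}
A family $(a_t)_{t\in\TT}$ of convex functions $\RR\to\RR$ is \emph{$O$-admissible} if
\begin{enumerate}[(a)]
\item $a_0=C_0$ and, for all $t$, $a_t\ge C_0$ with equality off $O$;
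\item $a_t-a_s\le C_t-C_s$ whenever $s\le t$.
\end{enumerate}
We let $(A^O_t)_{t\in\TT}$ be the pointwise supremum of all $O$-admissible families, and $\alpha^O_t$ the restriction to $O$ of the measure $(A^O_t)''$.
\end{definition}

\begin{remark}\label{rem:basic}
The constant family $C_0$ is admissible. Every admissible family satisfies $C_0\le a_t\le C_t$, so $a_t$ has slope $-1$ at $-\infty$ and slope $0$ at $+\infty$. Convexity, (a) and (b) survive suprema, so $A^O$ is itself admissible. Clearly $A^\RR_t=C_t$ and $\alpha^\RR_t=\mu_t$.
\end{remark}

When $\TT$ is finite we label its elements $0,\dots,n$ and write $D_i:=C_i-C_{i-1}$. In general, for a finite $F$ with $0\in F\subset\TT$, we let $A^{O,F}$ be the family obtained with $F$ in place of $\TT$.

\begin{proposition}\label{prop:recursion}
\leavevmode
\begin{enumerate}[(i)]
\item\label{rec:i} If $\TT$ is finite, then $A^O_i=\conv(A^O_{i-1}+D_i\one_O)\ge A^O_{i-1}$ for $1\le i\le n$. Moreover, $A^O_i$ is affine near every point of $O$ at which $A^O_i<A^O_{i-1}+D_i$.
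\item\label{rec:ii} In general, $A^{O,F}_t$ decreases pointwise to $A^O_t$ along the finite sets $F\supset\{0,t\}$, directed by inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{rec:i}. Let $\tilde A$ be defined by the recursion, with $\tilde A_0=C_0$. Since $\tilde A_{i-1}$ is convex and $D_i\ge0$, we have $\tilde A_{i-1}\le\tilde A_i\le\tilde A_{i-1}+D_i\one_O$. Hence $\tilde A$ is admissible. Any admissible $a$ satisfies $a_i\le a_{i-1}+D_i\one_O$, so $a_i\le\tilde A_i$ by induction. Thus $\tilde A=A^O$. Now let the strict inequality hold at $k\in O$. By continuity, replacing $A^O_i$ by its chord on a small interval around $k$ gives another convex minorant of $A^O_{i-1}+D_i\one_O$. So $A^O_i$ equals that chord.

\ref{rec:ii}. The restriction of an admissible family to fewer dates is admissible. Hence $A^{O,F}_t$ decreases in $F$ and dominates $A^O_t$. The limit family is convex and satisfies (a) and (b), so it is also dominated by $A^O$.
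\end{proof}

We will use the following elementary test for convexity.

\begin{lemma}\label{lem:touch}
Let $f$ be continuous on $O$. Suppose that for each $k\in O$ there is a convex function $g$ on a neighbourhood of $k$ with $g\le f$ and $g(k)=f(k)$. Then $f$ is convex on $O$.
\end{lemma}

\begin{proof}
Otherwise $f$ exceeds its chord $\ell$ somewhere in an interval $[a,b]\subset O$. Put $q(x):=\varepsilon(x-a)(x-b)-\ell(x)$. For small $\varepsilon>0$, $f+q$ attains its maximum over $[a,b]$ at an interior point $k$. With $g$ as in the hypothesis, the strictly convex function $g+q$ has a local maximum at $k$, which is impossible.
\end{proof}

The main result of this section says that the curtains over nested sets are compatible.

\begin{theorem}\label{thm:nesting}
Let $O\subset O'$ be open.
\begin{enumerate}[(i)]
\item\label{nest:i} $A^{O'}_t-A^O_t$ is nondecreasing in $t$, and hence nonnegative.
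\item\label{nest:ii} $A^{O'}_t-A^O_t$ is convex on $O$. Consequently $\alpha^O_t\le\alpha^{O'}_t\le\mu_t$.
\item\label{nest:iii} If the open sets $O_j$ increase to $O$, then $A^{O_j}_t\to A^O_t$ uniformly and $\alpha^{O_j}_t\uparrow\alpha^O_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Think of the paths that have left $O$ but not $O'$. Item \ref{nest:i} says that the local time assigned to them in any period is nonnegative. Item \ref{nest:ii} says that the law assigned to them at any date is a nonnegative measure.
\end{remark}

\begin{proof}
\ref{nest:i} and \ref{nest:ii}. By Proposition~\ref{prop:recursion}\ref{rec:ii} we may assume that $\TT$ is finite. Write $A:=A^O$, $\hat A:=A^{O'}$ and $Y:=\hat A-A$. Then $Y_0=0$. Assume that $Y_{i-1}$ is convex on $O$, and consider
\[
g:=A_i+Y_{i-1}=\hat A_{i-1}+(A_i-A_{i-1}).
\]
By the first expression, $g$ is convex on $O$. By the second, $g$ dominates the convex function $\hat A_{i-1}$ and equals it off $O$. Lemma~\ref{lem:touch} shows that $g$ is convex on $\RR$. Also
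\[
g\le\hat A_{i-1}+D_i\one_O\le\hat A_{i-1}+D_i\one_{O'}.
\]
Therefore $g\le\hat A_i$, that is, $Y_{i-1}\le Y_i$.

Now let $k\in O$. If $A_i(k)-A_{i-1}(k)<D_i(k)$, then $A_i$ is affine near $k$, so $Y_i$ is convex near $k$. Otherwise
\[
Y_i(k)-Y_{i-1}(k)=\hat A_i(k)-\hat A_{i-1}(k)-D_i(k)\le0,
\]
so $Y_{i-1}$ touches $Y_i$ from below at $k$. By Lemma~\ref{lem:touch}, $Y_i$ is convex on $O$. This closes the induction. The bound by $\mu_t$ comes from the pair $O'\subset\RR$.

\ref{nest:iii}. The function $Y:=A^O_t-A^{O_j}_t$ is continuous, nonnegative, convex on $O_j$, and vanishes at $\pm\infty$. If $\max Y>0$, then the largest point where the maximum is attained lies outside $O_j$. At such a point $Y=A^O_t-C_0$. For $\varepsilon>0$ the set $\{A^O_t-C_0\ge\varepsilon\}$ is a compact subset of $O$, so it lies in $O_j$ for large $j$. For these $j$ we get $\max Y<\varepsilon$. It follows that $\alpha^{O_j}_t[f]\to\alpha^O_t[f]$ for $f\in C_c^\infty(O)$. The convergence is monotone by \ref{nest:ii}.
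\end{proof}

The last two results of this section connect $A^O$ with Brownian motion.

\begin{proposition}\label{prop:upper}
For every embedding and every $t\in\TT$, $\PP(\tau_t<T_O)\ge\alpha^O_t[1]$.
\end{proposition}

\begin{proof}
Let $a_t$ be the call function of the law of $B_{\tau_t\wedge T_O}$. We have $L^k_{T_O}=0$ for $k\notin O$, and
\[
L^k_{\tau_t\wedge T_O}-L^k_{\tau_s\wedge T_O}\le L^k_{\tau_t}-L^k_{\tau_s},\qquad s\le t.
\]
By \eqref{eq:tanaka} the family $a$ is admissible. So $a_t\le A^O_t$, with equality off $O$. Let $(l,r)$ be a component of $O$. Comparing difference quotients at a finite endpoint, and using Remark~\ref{rem:basic} at an infinite one, we obtain
\[
a_t'(r-)\ge(A^O_t)'(r-),\qquad a_t'(l+)\le(A^O_t)'(l+).
\]
Hence $a_t''((l,r))\ge\alpha^O_t((l,r))$. Sum over the components, and note that $a_t''(O)=\PP(\tau_t<T_O)$.
\end{proof}

\begin{lemma}\label{lem:green}
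Let $O\ne\RR$, and let $G_O$ be the potential kernel of Brownian motion killed at $T_O$. Then $\alpha^O_tG_O$ has a bounded density, and
\[
(\alpha^O_sG_O-\alpha^O_tG_O)(dk)=2(A^O_t-A^O_s)(k)\,dk,\qquad s,t\in\TT.
\]
\end{lemma}

\begin{proof}
The Green function of a component $J$ of $O$ is at most $2\dist(x,O^c)\wedge2\dist(k,O^c)$ at $(x,k)$. Since $\alpha^O_t\le\mu_t$ has a finite first moment, the density $g_t$ of $\alpha^O_tG_O$ is bounded and vanishes at the finite endpoints of $J$. It satisfies $g_t''=-2\alpha^O_t$ in $J$. So $g_s-g_t-2(A^O_t-A^O_s)$ is affine and bounded on $J$, and vanishes at the finite endpoints. As $J\ne\RR$, it is zero. Off $O$ both sides of the claimed identity vanish.
\end{proof}

\section{The maximum maximum}\label{sec:main}

\subsection{Results quoted from potential theory}\label{sub:tools}

Consider a Borel right process with semigroup $(P_r)$ and potential kernel $V$. Assume it is transient, meaning that $Vq$ is bounded for some strictly positive $q$. We only need Feller processes, possibly killed on leaving an open set. A measure $\xi$ is \emph{excessive} if it is $\sigma$-finite and $\xi P_r\le\xi$ for all $r$. If $\lambda$ is a finite measure, then $\lambda V$ is excessive. A \emph{randomised} stopping time may use an independent uniform variable. The following facts are standard; see \cite{rost,fitzsimmons,getoor} for the first two, and \cite{getoor,beznea} for the third.

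\begin{enumerate}[(P1)]
\item\label{P1} (Rost's theorem.) Let $\lambda$ be finite and let $\xi\le\lambda V$ be excessive. Then $\xi=\nu V$, where $\nu$ is the distribution of the process, started from $\lambda$, at a randomised stopping time, on the event that this time precedes the lifetime.
\item\label{P2} (Uniqueness of charges.) If $\nu,\nu'$ are finite and $\nu V=\nu'V$, then $\nu=\nu'$.
\item\label{P3} (Mokobodzki's theorem.) The infimum of a non-empty family of excessive measures is excessive. If $\xi_1,\xi_2$ are excessive and $\varrho$ is the least excessive measure with $\varrho+\xi_2\ge\xi_1$, then $\xi_1-\varrho$ is excessive.
\end{enumerate}

In particular, if $\lambda$ and $\nu$ are probabilities with $\nu V\le\lambda V$, then an a.s.\ finite randomised stopping time carries $\lambda$ to $\nu$. Fact \ref{P3} is needed only in Subsection~\ref{sub:feller}.

\subsection{General case}\label{sub:general}

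Return to the setting of Subsection~\ref{sub:problem}. Put $O_m:=\{h<m\}$, and write $A^m$, $\alpha^m$, $T_m$ for $A^{O_m}$, $\alpha^{O_m}$, $T_{O_m}$. Then $O_m\ne\RR$, and $S_u<m$ if and only if $u<T_m$.

\begin{theorem}\label{thm:main}
For all $t\in\TT$ and $m\in\RR$,
\[
H_t(m)=1-\alpha^m_t[1].
\]
There is one embedding that attains all these suprema. It satisfies
\begin{equation}\label{eq:joint}
\PP(B_{\tau_t}\in\cdot\,,\ S_{\tau_t}<m)=\alpha^m_t,\qquad t\in\TT,\ m\in\RR.
\end{equation}
\end{theorem}

\begin{remark}
For $h=\id$ we have $\alpha^m_t[1]=(A^m_t)'(m-)+1$ and $A^m_t(m)=C_0(m)$. Therefore
\begin{equation}\label{eq:slope}
H_t(m)=-(A^m_t)'(m-)=\inf_{k<m}\frac{A^m_t(k)-C_0(m)}{m-k}.
\end{equation}
With Proposition~\ref{prop:recursion} this gives \eqref{eq:answer}. It also shows that $H_t(m)$ is the infimum of the values for finite sets of dates. For one date, \eqref{eq:slope} reduces to $\inf_{k<m}(C_1(k)-C_0(m))/(m-k)$, the bound of \cite{hobson-max}.
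\end{remark}

\begin{proof}
By Proposition~\ref{prop:upper} it suffices to construct an embedding that satisfies \eqref{eq:joint}.

\smallskip\noindent
{\bf The joint laws.} By Theorem~\ref{thm:nesting}, $m\mapsto\alpha^m_t$ is nondecreasing and left-continuous, and it increases to $\mu_t$ as $m\to\infty$. It tends to $0$ as $m\to-\infty$, because $\alpha^m_t[1]\le\mu_t(O_m)$. Hence $(k,m)\mapsto\alpha^m_t((-\infty,k))$ is a bivariate distribution function. Its law $\pi_t$ has first marginal $\mu_t$ and satisfies
\[
\pi_t(\cdot\times(-\infty,m))=\alpha^m_t.
\]
Since $\alpha^m_t$ is carried by $O_m$ for every $m$, $\pi_t$ is carried by $\mathcal E:=\{(x,y):h(x)\le y\}$. As $\alpha^m_0=\mu_0|_{O_m}$, $\pi_0$ is the law of $(B_0,h(B_0))$.

\smallskip\noindent
{\bf Finitely many dates.} The pair $Z:=(B,S)$ is a Feller process on $\mathcal E$; from $(x,y)$ its second coordinate is $y\vee\max_{v\le u}h(B_v)$. Let $V$ be its potential kernel. Then
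\[
V((x,y),\cdot\times(-\infty,m))=\one_{\{y<m\}}G_{O_m}(x,\cdot).
\]
So compact sets have bounded potentials, and $Z$ is transient. For $s\le t$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:potentials}
(\pi_sV-\pi_tV)(dk\times(-\infty,m))=2(A^m_t-A^m_s)(k)\,dk.
\end{equation}
The right side is nondecreasing in $m$ by Theorem~\ref{thm:nesting}\ref{nest:i}. Thus $\pi_sV\ge\pi_tV$ on all bounded rectangles $[k,k')\times[m,m')$, and hence on all Borel sets.

Let $F\subset\TT$ be finite with $0\in F$. Apply \ref{P1} and \ref{P2} between consecutive dates of $F$, with independent randomisations, and concatenate by the strong Markov property. We obtain finite stopping times $(\tau^F_t)_{t\in F}$, nondecreasing in $t$, with $\tau^F_0=0$ and $Z_{\tau^F_t}\sim\pi_t$.

\smallskip\noindent
{\bf All dates.} Extend $\tau^F$ to $\TT$ by using at $t$ the last date of $F$ that does not exceed $t$. Let $K$ be the set of nondecreasing maps $\TT\to[0,\infty]$ that vanish at $0$. It is compact in the product topology. The laws $\QQ_F$ of $(B,\tau^F)$ are Radon measures on $C([0,\infty))\times K$ with a common first marginal. They are therefore uniformly tight, and a subnet converges weakly to a Radon probability $\PP$. From now on $(B,\tau)$ denotes the canonical pair.

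Under each $\QQ_F$, the process $B_{u+\cdot}-B_u$ is independent of
\[
(B_{\cdot\wedge u},\tau_{t_1}\wedge u,\dots,\tau_{t_j}\wedge u)
\]
for all $u$ and all $t_1,\dots,t_j$. These are continuous functions of $(B,\tau)$, so the independence also holds under $\PP$. Hence $B$ is a $\PP$-Brownian motion for the right-continuous filtration generated by these variables, and each $\tau_t$ is a stopping time for it.

For $F\ni t$ we have
\[
\QQ_F(\tau_t>u)\le\pi_t(\RR\times[m,\infty))+\PP(T_m>u).
\]
The event $\{\tau_t>u\}$ is open, so the bound passes to $\PP$. Letting $u\to\infty$ and then $m\to\infty$ shows that $\tau_t<\infty$ a.s. On this event $Z_{\tau_t}$ is a continuous function of $(B,\tau_t)$. Therefore $Z_{\tau_t}\sim\pi_t$ under $\PP$. This gives \eqref{eq:joint} and $B_{\tau_t}\sim\mu_t$.

\smallskip\noindent
{\bf Uniform integrability.} By the strong Markov property, the expected occupation measure of $Z$ up to $\tau_t$ is $\pi_0V-\pi_tV$. So \eqref{eq:potentials} and the occupation time formula give
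\begin{equation}\label{eq:localtime}
\EE[L^k_{\tau_t\wedge T_m}]=2(A^m_t-C_0)(k)
\end{equation}
for a.e.\ $k$. Let $m\to\infty$ through the integers. By Theorem~\ref{thm:nesting}\ref{nest:iii}, $\EE[L^k_{\tau_t}]=2(C_t-C_0)(k)$ for a.e.\ $k$. For one such $k$, as $u\to\infty$,
\[
\EE|B_{\tau_t\wedge u}-k|=\EE|B_0-k|+\EE[L^k_{\tau_t\wedge u}]\longrightarrow\mu_t[|\cdot-k|]=\EE|B_{\tau_t}-k|.
\]
By Scheff\'e's lemma $B_{\tau_t\wedge u}\to B_{\tau_t}$ in $L^1$, so $B_{\cdot\wedge\tau_t}$ is uniformly integrable. Both sides of \eqref{eq:localtime} are now continuous in $k$ by \eqref{eq:tanaka}, so that identity holds for all $k$.
\end{proof}

\subsection{Case of finitely many dates}\label{sub:finite}

In this subsection $h=\id$ and $\TT=\{0,\dots,n\}$. The optimal embedding can then be written down, and it needs no randomisation. Define
\[
w_i(k,m):=D_i(k)-A^m_i(k)+A^m_{i-1}(k)\ge0.
\]
For $k<m$ this is the gap between the function in \eqref{eq:answer} and its convex hull.

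\begin{theorem}\label{thm:barrier}
The stopping times $\tau_0:=0$ and
\begin{equation}\label{eq:rule}
\tau_i:=\inf\{u\ge\tau_{i-1}:\ w_i(B_u,S_u)=0\},\qquad 1\le i\le n,
\end{equation}
form an embedding that satisfies \eqref{eq:joint}. In particular they attain $H_i(m)$ for all $i$ and $m$.
\end{theorem}

\begin{remark}
The zero set $\Gamma_i(m)$ of $w_i(\cdot,m)$ increases with $m$, by Theorem~\ref{thm:nesting}\ref{nest:i}. Suppose that in period $i$ a path with maximum $m$ stops at $y$. Then, in that period, no path crosses $y$ once its maximum is at least $m$. This is the ban on overlaps by which \cite{cv} define curtain transports, with the order given by the maximum. For $\mu_0=\delta_0$ and $i=1$, \eqref{eq:rule} is the Az\'ema--Yor rule. For later $i$, the set $\Gamma_i(m)\cap(-\infty,m)$ need not be a half-line.
\end{remark}

\begin{proof}
Take the embedding of Theorem~\ref{thm:main} and fix $i$. Let $\rho$ be the right side of \eqref{eq:rule}. It suffices to prove that $\rho=\tau_i$ a.s. Put $\theta_m:=(T_m\vee\tau_{i-1})\wedge\tau_i$. By \eqref{eq:tanaka} and \eqref{eq:localtime},
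\begin{equation}\label{eq:w}
2w_i(k,m)=\EE[L^k_{\tau_i}-L^k_{\theta_m}].
\end{equation}
The map $m\mapsto T_m$ is a.s.\ continuous at each fixed $m$, so $w_i$ is continuous in $m$. It is Lipschitz in $k$, uniformly in $m$, and hence jointly continuous.

By Proposition~\ref{prop:recursion}\ref{rec:i}, $\alpha^m_i$ is carried by $\Gamma_i(m)$. So \eqref{eq:joint} shows that a.s.\ $w_i(B_{\tau_i},m)=0$ for all rational $m>S_{\tau_i}$. By continuity $w_i(B_{\tau_i},S_{\tau_i})=0$. Therefore $\rho\le\tau_i$ and $B_\rho\in\Gamma_i(S_\rho)$.

Let $N$ be the set of $m$ for which $\Gamma_i(m)$ is not the closure of $\bigcup_{m'<m}\Gamma_i(m')$. For $m\in N$, some open interval with rational endpoints meets $\Gamma_i(m)$ but no earlier $\Gamma_i(m')$. This interval determines $m$, so $N$ is countable. By \eqref{eq:w} and the continuity of $L$ in $k$, almost surely
\[
L^k_{\tau_i}=L^k_{\theta_m}\quad\text{for all }m\in N\cup\mathbb Q\text{ and all }k\in\Gamma_i(m).
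\]
If $m\le S_\rho$, then $\theta_m\le\rho$. Take $m=S_\rho$ when $S_\rho\in N$, and take rational $m\uparrow S_\rho$ otherwise. In both cases $L^k_{\tau_i}=L^k_\rho$ for all $k\in\Gamma_i(S_\rho)$, and in particular for $k=B_\rho$. By the strong Markov property the local time at $B_\rho$ increases immediately after $\rho$. Hence $\tau_i=\rho$.
\end{proof}

The next result confirms that the paths which have reached a level take the most concentrated available part of the target.

\begin{corollary}\label{cor:shadow}
Fix $i$ and $m$. For the embedding \eqref{eq:rule}, let $\lambda$ and $\eta$ be the distributions of $B_{T_m\vee\tau_{i-1}}$ and of $B_{\tau_i}$ on the event $\{S_{\tau_i}\ge m\}$. Then $\eta$ is the least measure in convex order among all $\eta'\le\mu_i$ that dominate $\lambda$ in convex order. That is, $\eta$ is the shadow of $\lambda$ in $\mu_i$.
\end{corollary}

\begin{proof}
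We have $\eta=\mu_i-\alpha^m_i$, and $C_\eta-C_\lambda=w_i(\cdot,m)\ge0$ by \eqref{eq:tanaka} and \eqref{eq:w}. So $\eta$ is one of the competitors. For any competitor $\eta'$, the function $f:=C_{\eta'}-C_\eta$ vanishes at $\pm\infty$. It is nonnegative on $\Gamma_i(m)$, where $C_\eta=C_\lambda$. Off $\Gamma_i(m)$ it is concave, because $f''=\eta'-\mu_i$ there. Hence $f\ge0$.
\end{proof}

\begin{question}
For $h=\id$ and infinite $\TT$, does \eqref{eq:joint} determine the embedding, and can randomisation be avoided?
\end{question}

\subsection{Duality}\label{sub:duality}

Let $h=\id$ and fix $m$. Let the dates be $0=t_0<\dots<t_n$; in subscripts we keep the labels $0,\dots,n$. For $k<m$ put
\[
\chi_k(x):=\frac{(x-k)^+}{m-k}.
\]
Let $\Psi$ be the set of tuples $\psi=(\psi_1,\dots,\psi_n)$ of finite convex combinations of such functions that satisfy $\psi_1\ge\dots\ge\psi_n$ on $(-\infty,m]$. We write $\psi_i'$ for the right derivative, and set
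\[
J(\psi):=\mu_0[\psi_1(\cdot\wedge m)]+\sum_{i=1}^n\big(\mu_i[\psi_i]-\mu_{i-1}[\psi_i]\big).
\]

\begin{theorem}\label{thm:duality}
Let $x$ be a c\`adl\`ag path, $T:=\inf\{u:x_u\ge m\}$ and $\vartheta_i:=(T\vee t_{i-1})\wedge t_i$. For every $\psi\in\Psi$,
\begin{equation}\label{eq:pathwise}
\one_{\{T\le t_n\}}\le\psi_1(x_0\wedge m)+\sum_{i=1}^n\Big(\psi_i(x_{t_i})-\psi_i(x_{t_{i-1}})-\psi_i'(x_{\vartheta_i})(x_{t_i}-x_{\vartheta_i})\Big).
\end{equation}
Moreover $H_n(m)=\inf_{\psi\in\Psi}J(\psi)$.
\end{theorem}

\begin{remark}
The right side of \eqref{eq:pathwise} is a static portfolio of calls of cost $J(\psi)$, together with at most one forward trade per period. For $\mu_0=\delta_0$ and $m>0$, restricting to $\psi_i=\chi_{\zeta_i}$ gives exactly \eqref{eq:host}. The pathwise inequality with one strike per period is due to \cite{host}.
\end{remark}

\begin{proof}
Put $y_i:=x_{t_i\wedge T}\wedge m$. Since $\psi_n\ge0$, $\psi_n(m)=1$ and $\psi_{i+1}(y_i)\le\psi_i(y_i)$,
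\[
\one_{\{T\le t_n\}}\le\psi_n(y_n)\le\psi_1(y_0)+\sum_{i=1}^n\big(\psi_i(y_i)-\psi_i(y_{i-1})\big).
\]
The $i$-th summand is at most $\psi_i(x_{\vartheta_i})-\psi_i(x_{t_{i-1}})$. Indeed, if $T\le t_{i-1}$, both quantities vanish. Otherwise $y_{i-1}=x_{t_{i-1}}$ and $y_i\le x_{\vartheta_i}$, and $\psi_i$ is nondecreasing. Convexity of $\psi_i$ now gives \eqref{eq:pathwise}.

With $\tau_i$ from \eqref{eq:rule}, the formula
\begin{equation}\label{eq:timechange}
X_u:=B_{\tau_i\wedge(\tau_{i-1}+(u-t_{i-1})/(t_i-u))},\qquad t_{i-1}\le u\le t_i,
\end{equation}
read as $B_{\tau_i}$ at $u=t_i$, defines a continuous martingale. It has the marginals $\mu_i$, and its maximum up to $t_i$ is $S_{\tau_i}$. Take expectations in \eqref{eq:pathwise} with $x=X$. The trading terms have mean zero, so $H_n(m)\le J(\psi)$.

For the reverse inequality put
\[
b_i(k):=\frac{A^m_i(k)-C_0(m)}{m-k},\qquad k<m.
\]
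For $\varphi=\sum_jq_j\chi_{k_j}$ put $b_i(\varphi):=\sum_jq_jb_i(k_j)$. Then $b_0(\varphi)=\mu_0[\varphi(\cdot\wedge m)]$.

Fix $\varepsilon>0$, $i\ge1$ and $k<m$, and let $f:=A^m_{i-1}+D_i\one_{(-\infty,m)}$. As $A^m_i=\conv f$, there are $k'\le k\le k''$ and $p\in[0,1]$ with $k=pk'+(1-p)k''$ and
\begin{equation}\label{eq:chord}
pf(k')+(1-p)f(k'')\le A^m_i(k)+\varepsilon(m-k).
\end{equation}
We may take $k''\le m$. For if $k''>m$, the chord has height at least $A^m_i(m)=f(m)$ at $m$, so ending it at $m$ does not raise it at $k$. Put
\[
\varphi:=\frac{p(m-k')}{m-k}\,\chi_{k'}+\frac{(1-p)(m-k'')}{m-k}\,\chi_{k''},
\]
omitting the second term if $k''=m$. The weights sum to $1$. Since $(x-k)^+$ is convex in $k$, we have $\varphi\ge\chi_k$ on $(-\infty,m]$. Subtracting $C_0(m)=f(m)$ from \eqref{eq:chord} and dividing by $m-k$ gives
\[
b_{i-1}(\varphi)+\mu_i[\varphi]-\mu_{i-1}[\varphi]\le b_i(k)+\varepsilon.
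\]

By \eqref{eq:slope}, choose $\psi_{n+1}=\chi_k$ with $b_n(k)\le H_n(m)+\varepsilon$. For $i=n,\dots,1$, apply the preceding step to each strike of $\psi_{i+1}$. This produces $\psi_i\ge\psi_{i+1}$ on $(-\infty,m]$ with
\[
b_{i-1}(\psi_i)+\mu_i[\psi_i]-\mu_{i-1}[\psi_i]\le b_i(\psi_{i+1})+\varepsilon.
\]
Summing over $i$ yields $J(\psi)\le H_n(m)+(n+1)\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:martingales}
Let $h=\id$ and let $\TT$ be arbitrary. Every c\`adl\`ag martingale $X$ with $X_t\sim\mu_t$ for $t\in\TT$ satisfies
\[
\PP\Big(\sup_{u\le t}X_u\ge m\Big)\le H_t(m),\qquad t\in\TT,\ m\in\RR.
\]
If $\TT$ is finite, the continuous martingale \eqref{eq:timechange} gives equality for all $t$ and $m$.
\end{corollary}

\begin{remark}
For infinite $\TT$ we claim attainment only among embeddings, which is the formulation of \cite{ktt}. The supremum of $B_{\tau_s}$ over the dates $s\le t$ can be smaller than $S_{\tau_t}$.
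\end{remark}

\begin{proof}
Let $m'<m$. On the event in question, $X$ enters $[m',\infty)$ by time $t$. Apply Theorem~\ref{thm:duality} at the level $m'$ to each finite set of dates that starts at $0$ and ends at $t$. By \eqref{eq:slope} and Proposition~\ref{prop:recursion}, the infimum of the resulting bounds is $H_t(m')$. Finally $H_t$ is left-continuous, because $H_t(m)=\PP(S_{\tau_t}\ge m)$ for the embedding of Theorem~\ref{thm:main}. The last assertion follows from Theorem~\ref{thm:barrier}.
\end{proof}

\begin{example}
The following marginals exhibit the gap between \eqref{eq:host} and \eqref{eq:answer}. Take $m=1$, $\mu_0=\delta_0$ and
\[
\mu_1=\tfrac12\delta_{-2}+\tfrac12\delta_2,\qquad
\mu_2=\tfrac14\delta_{-3}+\tfrac14\delta_{-1}+\tfrac12\delta_2,\qquad
\mu_3=\tfrac14\delta_{-3}+\tfrac3{16}\delta_{-2}+\tfrac9{16}\delta_2.
\]
The functions $A^1_i$ equal $-k$ for $k\le-3$, and are affine between the points listed below.
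\[
\begin{array}{c|cccc}
k&-3&-2&-1&1\\\hline
A^1_1&3&2&4/3&0\\
D_2&0&1/4&0&0\\
A^1_2&3&13/6&4/3&0\\
D_3&0&0&3/16&1/16\\
A^1_3&3&13/6&13/9&0
\end{array}
\]
Hence $H_3(1)=13/18$.

In \eqref{eq:host}, minimise the first two terms over $\zeta_1\le\zeta_2\le k$. The result is at least $3/4$ for $k\le-2$, and equals $2/3+D_2(k)/(1-k)$ for $k\in[-2,1)$. On the latter interval, adding the third term with $\zeta_3=k$ gives
\[
\frac23+\frac{2-k}{16(1-k)},
\]
which is smallest at $k=-2$. So \eqref{eq:host} equals $3/4>13/18$. The improvement comes from the chord of $A^1_2$ over $[-3,-1]$, which calls for two strikes in the second period.
\end{example}

\subsection{Case of a transient Feller process}\label{sub:feller}

Now let $X$ be a conservative c\`adl\`ag Feller process on a locally compact, second countable Hausdorff space $E$. Let $U$ be its potential kernel, and assume that $U\one_K$ is bounded for every compact $K$. This covers Brownian motion in $\RR^d$ for $d\ge3$, and all transient L\'evy processes. Let $h:E\to\RR$ be continuous and put $S_u:=\sup_{v\le u}h(X_v)$.

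Let $\mu_0,\dots,\mu_n$ be probabilities on $E$ with $\mu_0U\ge\dots\ge\mu_nU$. By \ref{P1} and \ref{P2}, this holds exactly when, for $X_0\sim\mu_0$, there are finite randomised stopping times $0=\tau_0\le\dots\le\tau_n$ with $X_{\tau_i}\sim\mu_i$. We again call such a sequence an embedding.

\begin{theorem}\label{thm:feller}
There is an embedding $(\tau_i)$ such that, for every embedding $(\sigma_i)$,
\[
\PP(S_{\sigma_i}\ge m)\le\PP(S_{\tau_i}\ge m),\qquad 1\le i\le n,\ m\in\RR.
\]
\end{theorem}

\begin{proof}
We follow the same plan, with excessive majorants in place of convex hulls. Occupation measures below are expected ones. Put $D_i:=\mu_{i-1}U-\mu_iU$. This is the occupation measure of the $i$-th period in every embedding.

For open $O\subset E$, let $T_O$ be the exit time of $X$ from $O$. Let $X^O$ be the process killed at $T_O$, and let $V_O$ be its potential kernel, extended by zero off $O$. If $O_j\uparrow O$, then $T_{O_j}\uparrow T_O$ a.s.\ by quasi-left-continuity, so $V_{O_j}\uparrow V_O$. With $O_m:=\{h<m\}$ it follows that, for each $m$, a.s.\ $\{u:S_u<m\}=[0,T_{O_m})$.

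\smallskip\noindent
{\bf The recursion.} Put $\alpha^O_0:=\mu_0|_O$. Given $\alpha^O_{i-1}$, let $\varrho$ be the least $X^O$-excessive measure with $\varrho+D_i\ge\alpha^O_{i-1}V_O$. It exists by \ref{P3}, and $\varrho\le\alpha^O_{i-1}V_O$. By \ref{P1}, $\varrho=\alpha^O_iV_O$. Here $\alpha^O_i$ is the distribution of $X_\sigma$ on $\{\sigma<T_O\}$, for a randomised stopping time $\sigma\le T_O$ of the process started from $\alpha^O_{i-1}$. The occupation measure up to $\sigma$ is
\[
d^O_i:=\alpha^O_{i-1}V_O-\alpha^O_iV_O\le D_i.
\]
It is the largest occupation measure $d\le D_i$ of any such stopping time, because $\alpha^O_{i-1}V_O-d$ is always $X^O$-excessive. For $O=E$ we get $\alpha^E_i=\mu_i$.

\smallskip\noindent
{\bf The upper bound.} For an embedding $(\sigma_i)$, let $\beta_i$ be the distribution of $X_{\sigma_i}$ on $\{\sigma_i<T_O\}$. Then $\beta_0=\alpha^O_0$ and $\beta_iV_O+D_i\ge\beta_{i-1}V_O$. By induction $\beta_iV_O\ge\alpha^O_iV_O$. By \ref{P1} and \ref{P2}, $\alpha^O_i$ is obtained from $\beta_i$ by stopping $X^O$. Hence
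\begin{equation}\label{eq:feller-upper}
\PP(\sigma_i<T_O)=\beta_i[1]\ge\alpha^O_i[1].
\end{equation}

\smallskip\noindent
{\bf Nesting.} Let $O\subset O'$. We mark the objects attached to $O'$ with a hat, and drop the label $O$ from the others. We claim that $d_i\le\hat d_i$ and $\alpha_i\le\hat\alpha_i$ for all $i$.

Assume $\alpha_{i-1}\le\hat\alpha_{i-1}$. Start from $\hat\alpha_{i-1}$, stop the part $\hat\alpha_{i-1}-\alpha_{i-1}$ at once, and run the rest until $\sigma$. This has occupation measure $d_i$, so $d_i\le\hat d_i$ by maximality. Since $d_i\le\hat d_i\le D_i$, the measure $\alpha_iV$ is also the least $X^O$-excessive $\varrho$ with $\varrho+\hat d_i\ge\alpha_{i-1}V$. This inequality is equivalent to
\[
\varrho+\xi\ge\hat\alpha_iV,\qquad\text{where }\xi:=\hat d_i|_O+\hat\alpha_iV-\alpha_{i-1}V.
\]

We check that $\xi$ is $X^O$-excessive. Start $X$ from $\hat\alpha_{i-1}$ and put $T^*:=\inf\{u\ge\hat\sigma:X_u\notin O\}\ge T_O$. Then $\hat d_i|_O+\hat\alpha_iV$ is the occupation measure in $O$ of the time interval $[0,T^*)$. Therefore
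\[
\xi=(\hat\alpha_{i-1}-\alpha_{i-1})V+\xi_0,
\]
where $\xi_0$ is the occupation measure in $O$ of $[T_O,T^*)$. Suppose that $u\in[T_O,T^*)$ and that $X$ stays in $O$ during $[u,u+r]$. Then $u+r\in[T_O,T^*)$, because $X_{T^*}\notin O$ when $T^*<\infty$. By the Markov property at $u$, this gives $\xi_0P^O_r\le\xi_0$ for the semigroup of $X^O$. Also $\xi_0\le\hat\alpha_{i-1}U$ is $\sigma$-finite. So $\xi_0$ and $\xi$ are excessive.

By \ref{P3}, $\hat\alpha_iV-\alpha_iV$ is excessive. By \ref{P1} it equals $\nu V$ for a finite measure $\nu$ on $O$. By \ref{P2}, $\hat\alpha_i|_O=\alpha_i+\nu$. This proves the claim.

\smallskip\noindent
{\bf Continuity.} Let $O_j\uparrow O$, and put $\gamma_i:=\lim_j\alpha^{O_j}_i\le\alpha^O_i$. Then $\gamma_0=\alpha^O_0$, and monotone convergence gives $\gamma_iV_O+D_i\ge\gamma_{i-1}V_O$. By induction $\gamma_iV_O\ge\alpha^O_iV_O$. So the two potentials are equal, and $\gamma_i=\alpha^O_i$.

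\smallskip\noindent
{\bf The embedding.} As in the proof of Theorem~\ref{thm:main}, there are now probabilities $\pi_i$ on $\{(x,y):h(x)\le y\}$ with first marginals $\mu_i$ and
\[
\pi_i(\cdot\times(-\infty,m))=\alpha^{O_m}_i.
\]
The pair $Z:=(X,S)$ is a Feller process on this space. Indeed, the law of $X$ on Skorokhod space depends continuously on the starting point, and $X$ has no fixed jump times. The process $Z$ is transient because $X$ is. Its potential kernel $W$ satisfies
\[
(\pi_{i-1}W-\pi_iW)(\cdot\times(-\infty,m))=d^{O_m}_i,
\]
which is nondecreasing in $m$. Hence $\pi_{i-1}W\ge\pi_iW$. By \ref{P1}, \ref{P2} and concatenation there is an embedding with $Z_{\tau_i}\sim\pi_i$. It gives equality in \eqref{eq:feller-upper} for every $O=O_m$ and every $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{azema} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721, 90--115, with complements on 625--633. Springer, 1979.

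\bibitem{bch} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields} 176:1045--1096, 2020.

\bibitem{bhn} M.~Beiglb\"ock, D.~Hobson and D.~Norgilas. The potential of the shadow measure. \emph{Electron. Commun. Probab.} 27, article 16, 2022.

\bibitem{bj} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44:42--106, 2016.

\bibitem{shadow} M.~Beiglb\"ock and N.~Juillet. Shadow couplings. \emph{Trans. Amer. Math. Soc.} 374:4973--5002, 2021.

\bibitem{beznea} L.~Beznea and N.~Boboc. \emph{Potential Theory and Right Processes}. Kluwer, 2004.

\bibitem{blackwell} D.~Blackwell and L.~E.~Dubins. A converse to the dominated convergence theorem. \emph{Illinois J. Math.} 7:508--514, 1963.

\bibitem{bhr} H.~Brown, D.~Hobson and L.~C.~G.~Rogers. The maximum maximum of a martingale constrained by an intermediate law. \emph{Probab. Theory Related Fields} 119:558--578, 2001.

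\bibitem{bhj} M.~Br\"uckerhoff, M.~Huesmann and N.~Juillet. Shadow martingales -- a stochastic mass transport approach to the peacock problem. \emph{Electron. J. Probab.} 27, 2022. arXiv:2006.10478.

\bibitem{cox-hobson} A.~M.~G.~Cox and D.~Hobson. An optimal Skorokhod embedding for diffusions. \emph{Stochastic Process. Appl.} 111:17--39, 2004.

\bibitem{cot} A.~M.~G.~Cox, J.~Ob\l\'oj and N.~Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173:211--259, 2019.

\bibitem{cv} A.~M.~G.~Cox and M.~Vidmar. The structure of non-linear martingale optimal transport problems. arXiv preprint, March 2019.

\bibitem{dubins} L.~E.~Dubins and D.~Gilat. On the distribution of maxima of martingales. \emph{Proc. Amer. Math. Soc.} 68:337--338, 1978.

\bibitem{fitzsimmons} P.~J.~Fitzsimmons. Penetration times and Skorohod stopping. In \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math.\ 1321, 166--174. Springer, 1988.

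\bibitem{getoor} R.~K.~Getoor. \emph{Excessive Measures}. Birkh\"auser, 1990.

\bibitem{host} P.~Henry-Labord\`ere, J.~Ob\l\'oj, P.~Spoida and N.~Touzi. The maximum maximum of a martingale with given $n$ marginals. \emph{Ann. Appl. Probab.} 26:1--44, 2016.

\bibitem{hobson-lookback} D.~Hobson. Robust hedging of the lookback option. \emph{Finance Stoch.} 2:329--347, 1998.

\bibitem{hobson-max} D.~Hobson. The maximum maximum of a martingale. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.\ 1686, 250--263. Springer, 1998.

\bibitem{jacka} S.~D.~Jacka. Doob's inequalities revisited: a maximal $H^1$-embedding. \emph{Stochastic Process. Appl.} 29:281--290, 1988.

\bibitem{ktt} S.~K\"allblad, X.~Tan and N.~Touzi. Optimal Skorokhod embedding given full marginals and Az\'ema--Yor peacocks. \emph{Ann. Appl. Probab.} 27:686--719, 2017.

\bibitem{madan} D.~B.~Madan and M.~Yor. Making Markov martingales meet marginals: with explicit constructions. \emph{Bernoulli} 8:509--536, 2002.

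\bibitem{nst} M.~Nutz, F.~Stebegg and X.~Tan. Multiperiod martingale transport. \emph{Stochastic Process. Appl.} 130:1568--1615, 2020.

\bibitem{os} J.~Ob\l\'oj and P.~Spoida. An iterated Az\'ema--Yor type embedding for finitely many marginals. \emph{Ann. Probab.} 45:2210--2247, 2017.

\bibitem{rogers} L.~C.~G.~Rogers. The joint law of the maximum and terminal value of a martingale. \emph{Probab. Theory Related Fields} 95:451--466, 1993.

\bibitem{rost} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14:1--16, 1971.

\end{thebibliography}
\end{document}
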